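\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{The inhomogeneous Suslov problem with a generic constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced equations of the inhomogeneous Suslov problem are known to be
integrable when the constraint vector is perpendicular to a principal axis of
inertia. We treat all the remaining directions. For these there is no continuous,
Liouvillian or Riccati first integral and no invariant measure with a locally
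integrable density, so the known condition is sharp. We nevertheless determine the
asymptotic behaviour of every solution. There is at most one limit cycle. It is
hyperbolic, and it exists exactly on one side of a homoclinic threshold. Every body
with three distinct moments of inertia has such a cycle for an open set of
directions, and every unbounded motion accelerates exponentially at an explicit
rate. We also find all the single-valued solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Formulation of the problem}

A rigid body with inertia tensor $\I$ turns about a fixed point with no applied
forces. Its angular velocity is required to satisfy $\ba\cdot\bO=K$, where $\ba$ is
a unit vector attached to the body and $K\neq0$ is a constant. In the body frame the
motion is governed by
\begin{equation}\label{E:motion}
 \I\dot\bO=\I\bO\times\bO+\lambda\ba,
\end{equation}
where the multiplier $\lambda$ enforces the constraint. The excluded value $K=0$
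gives the classical problem of Suslov, for which see \cite{FMP}.

Choose a right-handed body frame with $\ba=(0,0,1)$ and $I_{12}=0$. Put $\tau=Kt$,
$\bo=\bO/K$ and $\ell=\ba\cdot\I\bo=I_{13}\omega_1+I_{23}\omega_2+I_{33}$. Then
\eqref{E:motion} reduces to
\begin{equation}\label{E:reduced}
 I_{11}\frac{\rmd\omega_1}{\rmd\tau}=I_{23}-(\ell-I_{22})\omega_2,\qquad
 I_{22}\frac{\rmd\omega_2}{\rmd\tau}=(\ell-I_{11})\omega_1-I_{13}.
\end{equation}
Let $J_1\le J_2\le J_3$ be the principal moments, let $\be_1,\be_2,\be_3$ be a
corresponding right-handed orthonormal frame, and let $a_i=\ba\cdot\be_i$. The
number
\[
 \Delta=\det(\ba,\I\ba,\I^2\ba)=I_{13}I_{23}(I_{22}-I_{11})
 =a_1a_2a_3\prod_{i<j}(J_j-J_i)
\]
vanishes exactly when $\ba$ is perpendicular to some principal axis.

Garc\'ia-Naranjo, Maciejewski, Marrero and Przybylska \cite{GMMP} solved the case
$\Delta=0$. They found an elementary first integral and, generically, a smooth
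invariant measure, and they decided when all solutions are single-valued. They left
the case $\Delta\ne0$ open, and we know of no later treatment of it. Related work on
inhomogeneous constraints concerns the Chaplygin sleigh, integrated in \cite{BM},
and a time-periodic constraint, studied numerically in \cite{BMT}.

This paper settles the case $\Delta\neq0$. The results are the following.
\begin{enumerate}
\item The system \eqref{E:reduced} has at most one periodic orbit, and a single
threshold decides whether it exists (Theorem~\ref{T:cycle}). Any small generic tilt
of $\ba$ from $\be_1$ or $\be_3$ produces this orbit, near an explicit ellipse
(Theorem~\ref{T:ellipse}).
\item The limiting behaviour of every real solution is determined
(Theorem~\ref{T:asymptotics}).
\item Every non-constant solution has a logarithmic branch point, except on one
invariant line which exists for special $\ba$ (Theorem~\ref{T:branch}). The proof
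also covers the branching case of \cite{GMMP}, where the existence of some
multi-valued solution was shown.
\item The condition $\Delta=0$ is necessary for integrability and for the existence
of an invariant density (Theorem~\ref{T:integrability}).
\end{enumerate}

\section{Suppose that $\ba$ is not an eigenvector of $\I$}

In this case $\bn=\ba\times\I\ba=(-I_{23},I_{13},0)$ is not zero. Define
\[
 D=I_{11}I_{22},\qquad N=\bn\cdot\I\bn,\qquad
 \sigma=\frac{|\I\bn|^2}{N},\qquad
 \rho=\frac1{\ba\cdot\I^{-1}\ba}=I_{33}-\frac ND .
\]
The divergence of \eqref{E:reduced} is
$d=(I_{11}I_{23}\omega_1-I_{22}I_{13}\omega_2)/D$. The functions $d$ and $\ell$ are
affine coordinates, since
\begin{equation}\label{E:inverse}
 N\omega_1=I_{22}I_{13}(\ell-I_{33})+DI_{23}d,\qquad
 N\omega_2=I_{11}I_{23}(\ell-I_{33})-DI_{13}d .
\end{equation}
Differentiating them along \eqref{E:reduced} and using \eqref{E:inverse} gives
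\[
 \frac{\rmd\ell}{\rmd\tau}=(\ell-\sigma)d+\frac\Delta N(\ell-\rho),\qquad
 D\frac{\rmd d}{\rmd\tau}=-\ell(\ell-I_{33})
 +\frac DN\bigl(|\bn|^2(\ell-\rho)-\Delta d\bigr).
\]
Put $x=\sqrt D\,(d+\Delta/N)$, $y=\ell-\sigma$ and $s=\tau/\sqrt D$, and let a prime
denote $\rmd/\rmd s$. We obtain
\begin{equation}\label{E:normal}
 x'=b+px+qy-y^2,\qquad y'=xy+k,
\end{equation}
where $b$ and $q$ are real constants and
\[
 p=-\frac{\sqrt D\,\Delta}{N},\qquad k=pr,\qquad r=\rho-\sigma .
\]
Let $Q(y)=y^3-qy^2-by+pk$. Then $yx'-py'=-Q(y)$, and eliminating $x$ gives
\begin{equation}\label{E:second}
 y''=\frac{(y')^2}{y}+\Bigl(p-\frac ky\Bigr)y'-Q(y).
\end{equation}

By \eqref{E:reduced}, the equilibria are the solutions of $\I\bo=\ell\bo$. If
$\Delta\ne0$ they are the three points $P_i=\be_i/a_i$. At these points $y$ takes
the distinct values $y_i=J_i-\sigma$, which must be roots of $Q$. Hence
\begin{equation}\label{E:Q}
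 Q(y)=(y-y_1)(y-y_2)(y-y_3),\qquad p^2r=-y_1y_2y_3 .
\end{equation}
By continuity in $\I$, these identities hold for $\Delta=0$ too.

To study the line at infinity, put $z=1/x$, $w=y/x$ and $\rmd s=z\,\rmd\theta$. Then
\begin{equation}\label{E:infinity}
 \frac{\rmd z}{\rmd\theta}=-zH,\qquad
 \frac{\rmd w}{\rmd\theta}=w+kz^2-wH,\qquad H=pz+bz^2+qwz-w^2 .
\end{equation}
The line $z=0$ is invariant. Its singular points are the directions in which the
quadratic part $(-y^2,xy)$ of \eqref{E:normal} is radial or zero, that is,
$y(x^2+y^2)=0$. They are $w=\pm\mathrm i$ and the point $w=0$, which we call
$P_\infty$.

\section{Suppose that $\ba$ is not perpendicular to any principal axis}

Throughout this section $\Delta\ne0$. Thus $p\ne0$, $J_1<J_2<J_3$, and no $a_i$
vanishes. We first find the possible values of $\sigma$ and $\rho$.

\begin{lemma}\label{L:parameters}
Both $\sigma$ and $\rho$ belong to $(J_1,J_3)$. Either they lie strictly on opposite
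sides of $J_2$, or $\sigma=\rho=J_2$. For a given body, every pair of the first kind
is attained by some $\ba$.
\end{lemma}

\begin{proof}
Let $(\delta_1,\delta_2,\delta_3)=(J_3-J_2,J_1-J_3,J_2-J_1)$, so that
$\bn\cdot\be_i=a_1a_2a_3\delta_i/a_i$. The numbers $\rho$ and $\sigma$ are
characterized by
\begin{equation}\label{E:means}
 \sum_i\frac{a_i^2}{J_i}(J_i-\rho)=0,\qquad
 \sum_i\frac{J_i\delta_i^2}{a_i^2}(J_i-\sigma)=0 .
\end{equation}
They are therefore means of the $J_i$ with positive weights. The triples with zero
sum are spanned by $(\delta_i)$ and $(\delta_iJ_i)$, so
$a_i^2(J_i-\rho)/J_i=\delta_i(\alpha J_i-\beta)$ for some $\alpha,\beta$. Multiply by
$J_i\delta_i/a_i^2$ and sum. The left side gives zero, and \eqref{E:means} yields
$\beta=\alpha\sigma$. Thus
\begin{equation}\label{E:a}
 a_i^2(J_i-\rho)=\alpha J_i\delta_i(J_i-\sigma),\qquad i=1,2,3 .
\end{equation}
The case $i=1$ shows that $\alpha>0$, and the case $i=2$ gives the stated
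alternative. Conversely, for a pair of the first kind, \eqref{E:a} defines positive
numbers $a_i^2$ that satisfy \eqref{E:means}, and $\alpha$ can be chosen to make
their sum equal to $1$.
\end{proof}

The change $(x,s)\mapsto(-x,-s)$ reverses the signs of $p$ and $k$. The change
$y\mapsto-y$ reverses those of $q$, $k$, $r$ and the $y_i$; when we use it we also
interchange the labels $1$ and $3$ of the $y_i$ and $P_i$. So in the proofs we may
assume that $p>0$ and
\begin{equation}\label{E:order}
 y_1<0<y_2<r<y_3\qquad\text{or}\qquad y_1<0=y_2=r<y_3 .
\end{equation}
These changes preserve the relation
\[
 ps=\Lambda t,\qquad\text{where}\quad \Lambda=-\frac{K\Delta}{\bn\cdot\I\bn}.
\]

The Jacobian matrix of \eqref{E:normal} at $P_i$ has determinant $Q_y(y_i)$. If
$y_i\ne0$, its trace is $T_i=p(1-r/y_i)$. Hence $P_2$ is a saddle, while $P_1$ and
$P_3$ are hyperbolic sources in the time $s$. For $r>0$, \eqref{E:Q} and
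\eqref{E:order} give
\[
 T_3^2=(-y_1)\,\frac{y_2}{r}\,\frac{(y_3-r)^2}{y_3}<(y_3-y_1)(y_3-y_2)=Q_y(y_3).
\]
By continuity in $\ba$, $T_3^2\le Q_y(y_3)$ for $r=0$. So $P_3$ is always a focus.

In each half-plane $y\neq0$, the variables $u=\log|y|$ and $v=x+k/y$ turn
\eqref{E:normal} into the Li\'enard system
\begin{equation}\label{E:Lienard}
 u'=v,\qquad v'=\varphi v-g,\qquad
 \varphi=p\Bigl(1-\frac ry\Bigr),\qquad g=\frac{Q(y)}y .
\end{equation}
The function $E=v^2/2+\int g\,\rmd u$ satisfies $E'=\varphi v^2$.

\subsection{Suppose that $\rho=J_2$.}\label{SS:line}

This condition reads
\[
 a_1^2\bigl(J_1^{-1}-J_2^{-1}\bigr)=a_3^2\bigl(J_2^{-1}-J_3^{-1}\bigr).
\]
It says that $\ba$ lies in the plane of a central circular section of the ellipsoid
$\mathbf m\cdot\I^{-1}\mathbf m=1$. Here $r=k=0$, so the line $y=0$ is invariant. In
the original variables this is the invariant relation $\ba\cdot\I\bO=J_2K$. On the
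line we have $x'=b+px$, so it is the unstable manifold of $P_2$, and there is no
homoclinic orbit. Off the line $E'=pv^2$, so there is no periodic orbit either.

\subsection{Suppose that $\rho\ne J_2$.}

\begin{theorem}\label{T:cycle}
Fix $J_1<J_2<J_3$. There is a continuous function $h$, which maps $(J_1,J_2)$ into
$(J_2,J_3)$ and $(J_2,J_3)$ into $(J_1,J_2)$, such that the following holds whenever
$\Delta\ne0$ and $\rho\ne J_2$.
\begin{enumerate}
\item If $|\rho-J_2|<|h(\sigma)-J_2|$, there is no periodic or homoclinic orbit.
\item If $\rho=h(\sigma)$, there is exactly one homoclinic orbit and no periodic
orbit.
\item If $|\rho-J_2|>|h(\sigma)-J_2|$, there is exactly one periodic orbit and no
homoclinic orbit. The periodic orbit is hyperbolic. In the time $t$ it is attracting
for $K\Delta<0$ and repelling for $K\Delta>0$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{L:parameters}, all three cases occur for every such body.

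We begin the proof by locating the closed orbits. Since $k>0$, the line $y=0$ is
crossed only upwards. In $y<0$ we have $\varphi>0$, so $E$ increases there. Periodic
and homoclinic orbits therefore lie in $y>0$, where $g$ is negative on $(y_2,y_3)$
and positive on $(0,y_2)$ and $(y_3,\infty)$. Along a non-constant solution, $g<0$ at
a local minimum of $y$ and $g>0$ at a local maximum. Hence these orbits lie in
$y>y_2$. A periodic orbit meets each of the transversals $\{v=0,\ y_2<y<y_3\}$ and
$\{v=0,\ y>y_3\}$ exactly once. It surrounds $P_3$ and no other equilibrium.

The proof of the next lemma uses the transformation of Filippov \cite{Filippov} and
a comparison of arcs of the kind used by Coppel \cite{Coppel}.

\begin{lemma}\label{L:unique}
Every periodic orbit of \eqref{E:Lienard} satisfies $\oint\varphi\,\rmd s<0$, so it
is hyperbolic and attracting. There is at most one such orbit.
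\end{lemma}

\begin{proof}
Since $\oint\varphi v^2\,\rmd s=0$, the orbit crosses the line $y=r$. This line cuts
it into a left arc, with $y\le r$, and a right arc, with $y\ge r$. We mark them by
the indices $L$ and $R$. On either side of the line we replace $u$ by
\[
 \zeta=p\Bigl(\log\frac yr+\frac ry-1\Bigr)\ge0,\qquad
 \frac{\rmd\zeta}{\rmd u}=\varphi .
\]
For $j=L,R$, the arc $j$ consists of a positive graph $v=V_j^+(\zeta)$ and a
negative graph $v=V_j^-(\zeta)$ over an interval $[0,\zeta_j]$. They satisfy
\[
 V\frac{\rmd V}{\rmd\zeta}=V-\psi_j(\zeta),\qquad V_L^\pm(0)=V_R^\pm(0),
\]
and vanish at $\zeta_j$ like $\sqrt{\zeta_j-\zeta}$. Here $\psi_j$ is the function
\[
 \frac g\varphi=\frac1p\,(y-y_1)(y-y_2)\,\frac{y-y_3}{y-r}
\]
expressed through $\zeta$ on the side $j$. The last three factors are positive and
increasing in $y$ on $(y_2,r)$ and on $(y_3,\infty)$. So $\psi_L$ is positive and
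strictly decreasing in $\zeta$, while $\psi_R$ is first negative, and then positive
and strictly increasing. The identity $\oint\varphi v^2\,\rmd s=0$ becomes
\begin{equation}\label{E:areas}
 \sum_\pm\int_0^{\zeta_L}|V_L^\pm|\,\rmd\zeta
 =\sum_\pm\int_0^{\zeta_R}|V_R^\pm|\,\rmd\zeta .
\end{equation}

We claim that, if $0<m\le1$ and $m\zeta_L\le\zeta_R$, then
\begin{equation}\label{E:compare}
 m\,|V_L^\pm(\zeta/m)|<|V_R^\pm(\zeta)|\qquad\text{for }0<\zeta<m\zeta_L .
\end{equation}
Fix a sign and write $V=V_R^\pm$, $U(\zeta)=mV_L^\pm(\zeta/m)$ and
$\Psi=(V^2-U^2)/2$. Then
\[
 \frac{\rmd\Psi}{\rmd\zeta}=\frac{2\Psi}{V+U}+\chi,\qquad
 \chi(\zeta)=m\psi_L(\zeta/m)-\psi_R(\zeta).
\]
By the properties of $\psi_L$ and $\psi_R$, the function $\chi$ is positive up to
some point and negative beyond it; the second interval may be empty. The function
$1/(V+U)$ is integrable, so $M=\exp\bigl(-\int_0^\zeta2/(V+U)\bigr)$ is positive and
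continuous on $[0,m\zeta_L]$. The derivative of $M\Psi$ is $M\chi$. Thus $M\Psi$
first increases strictly and then, possibly, decreases strictly. It is non-negative
at both ends of the interval, hence positive inside. This proves \eqref{E:compare}.

If $\zeta_L\le\zeta_R$, then \eqref{E:compare} with $m=1$ contradicts
\eqref{E:areas}. So $\zeta_L>\zeta_R$, and we may take $m=\zeta_R/\zeta_L$. This
gives
\[
 \oint\varphi\,\rmd s
 =\sum_\pm\int_0^{\zeta_R}
 \Bigl(\frac1{|V_R^\pm(\zeta)|}-\frac1{m|V_L^\pm(\zeta/m)|}\Bigr)\rmd\zeta<0 .
\]
Since $\varphi$ is the divergence of \eqref{E:Lienard}, the orbit is hyperbolic and
attracting.

Two periodic orbits would bound an invariant annulus without equilibria. By the
Poincar\'e--Bendixson theorem, a non-periodic orbit in this annulus would tend to a
periodic orbit as $s\to-\infty$. This is impossible, because all periodic orbits
attract.
\end{proof}

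Existence comes from a Hopf bifurcation at $r=y_3$. We need estimates that stay
uniform as $p\to0$, so we derive them directly. Put
\[
 \nu^2=(y_3-y_1)(y_3-y_2),\qquad \kappa=\frac1{y_3-y_1}+\frac1{y_3-y_2}.
\]
These numbers involve only differences of the principal moments.

\begin{lemma}\label{L:Hopf}
Fix the body. If $y_3-r$ is small enough, there is a periodic orbit. As $y_3-r\to0$,
its period tends to $2\pi/\nu$, it lies within $O(\sqrt{y_3-r}\,)$ of $P_3$ in the
$xy$-plane, and on it
\[
 \max(y-y_3)=(2+o(1))\sqrt{(y_3-r)/\kappa}.
\]
All these statements are uniform in $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{E:order} and \eqref{E:Q}, $y_3$ stays between the positive constants
$y_3-y_2$ and $y_3-y_1$, and $p^2\le|y_1|y_3$. This makes all the estimates below
uniform. With $\varepsilon=y_3/r-1$ and $\xi=\log(y/y_3)$ we have
\[
 \varphi=\frac p{1+\varepsilon}\Bigl(\varepsilon+\xi-\frac{\xi^2}2+O(\xi^3)\Bigr),
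 \qquad g=\nu^2\bigl(\xi+\gamma\xi^2+O(\xi^3)\bigr),\qquad
 \gamma=\kappa y_3-\frac12 .
\]
Start at $\xi=A$, $v=0$, where $A>0$ is of order $\sqrt\varepsilon$. The solution
returns to the half-line $\xi>0$, $v=0$ after a time $2\pi/\nu+O(A)$. During this
turn $\xi=A\cos\nu s+O(A^2)$ and $v=-\nu A\sin\nu s+O(A^2)$. Integrating $(v^3)'$
over the turn gives
\[
 \int gv^2\,\rmd s=\int\varphi v^3\,\rmd s=O(A^5),
\]
because $\cos\nu s\,\sin^3\nu s$ has zero mean. Hence
$\int\xi v^2\,\rmd s=-\gamma\int\xi^2v^2\,\rmd s+O(A^5)$, and the increment of $E$ is
\[
 \int\varphi v^2\,\rmd s=\frac{\pi\nu pA^2}{1+\varepsilon}
 \Bigl(\varepsilon-\frac{\kappa y_3}4A^2+O(A^3)\Bigr).
\]
Let $A_0=2\sqrt{\varepsilon/(\kappa y_3)}$ and fix $\eta\in(0,1)$. For small
$\varepsilon$ the increment is positive at $A=(1-\eta)A_0$ and negative at
$A=(1+\eta)A_0$. Since $E$ is strictly increasing along the half-line, some
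intermediate $A$ gives a periodic orbit. This orbit is unique and $\eta$ is
arbitrary, so $A/A_0\to1$. The stated estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cycle}]
Fix $\sigma$, and with it the $y_i$, and let $r$ vary in $[y_2,y_3)$ with $p$ given
by \eqref{E:Q}. In $y>0$ the function $g$ does not change, whereas
\[
 \varphi=\sqrt{-y_1y_2y_3}\,\Bigl(\frac1{\sqrt r}-\frac{\sqrt r}y\Bigr)
\]
is strictly decreasing in $r$. We can therefore argue as for rotated vector fields
\cite{Duff}.

The saddle has one unstable and one stable separatrix adjacent to it in $y>y_2$.
Near the saddle they are graphs $v=V(u)$, with $V>0$ and $V<0$ respectively, and
$V\,\rmd V/\rmd u=\varphi V-g$. They cannot reach $v=0$ while $g<0$, and they cannot
end at the focus $P_3$. They cannot extend to $u=+\infty$ either: $\varphi$ is
bounded, so $|V|$ grows at most linearly for $y>y_3$, while $g$ grows like $e^{2u}$.
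So they cross $v=0$ transversally, at first points $u_+(r)$ and $u_-(r)$
respectively, both larger than $\log y_3$. The difference $\Gamma=u_+-u_-$ is
continuous in $(\sigma,r)$.

We show that $\Gamma$ is strictly decreasing in $r$. Let $r<\tilde r$, and let
$V,\tilde V$ be the corresponding unstable separatrices. The slope of $V$ at the
saddle is $\bigl(\varphi+\sqrt{\varphi^2-4Q_y(y_2)}\,\bigr)/2$, which increases with
$\varphi$. So $\Psi=(V^2-\tilde V^2)/2$ is positive near the saddle. It satisfies
\[
 \frac{\rmd\Psi}{\rmd u}=\frac{2\tilde\varphi}{V+\tilde V}\,\Psi
 +(\varphi-\tilde\varphi)V .
\]
The last term is positive, and the coefficient of $\Psi$ is integrable at the first
point where $V$ or $\tilde V$ returns to zero. Hence $\Psi$ is still positive at
that point, which means that $u_+(\tilde r)<u_+(r)$. Reversing the signs of $s$, $v$
and $\varphi$ shows in the same way that $u_-(\tilde r)>u_-(r)$.

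The two graphs and the segment of $v=0$ between $u_+$ and $u_-$ bound an open region
$\mathcal R$. It contains $P_3$ and the transversal $\{v=0,\ y_2<y<y_3\}$. There are
three cases.

If $\Gamma<0$, then $\mathcal R$ is positively invariant. The unstable separatrix
enters it and cannot join the stable one, so there is no homoclinic orbit. Since
$P_3$ is a source, the separatrix tends to a periodic orbit.

If $\Gamma>0$, then $\mathcal R$ is negatively invariant, and again there is no
homoclinic orbit. A periodic orbit would lie in $\mathcal R$ and would keep the
stable separatrix away from $P_3$. That separatrix would then tend to a periodic
orbit as $s\to-\infty$, contrary to Lemma~\ref{L:unique}.

If $\Gamma=0$, there is exactly one homoclinic orbit. A periodic orbit would be
hyperbolic, so it would persist for slightly smaller $r$, where $\Gamma>0$. Hence
there is none.

For $r=y_2$ the function $E$ increases along both separatrices, so $\Gamma>0$. For
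$r$ near $y_3$, Lemma~\ref{L:Hopf} gives a periodic orbit, so $\Gamma<0$. Thus
$\Gamma$ has exactly one zero $r_*\in(y_2,y_3)$. By strict monotonicity, $r_*$
depends continuously on $\sigma$. We let $h(\sigma)$ be the corresponding value of
$\rho$. The remaining claims follow from Lemma~\ref{L:unique} and the relation
$ps=\Lambda t$.
\end{proof}

We have no closed formula for $h$. However, the proof of Lemma~\ref{L:unique} shows
that a periodic orbit requires $\zeta(y_2)>\zeta_L>\zeta_R>\zeta(y_3)$. This gives
the explicit bound $r_*\ge y_2y_3\log(y_3/y_2)/(y_3-y_2)$.

\subsection{Suppose that $\ba$ is close to the axis of largest or smallest inertia.}

For $\ba=\be_1$ or $\ba=\be_3$ the system is a linear centre \cite{GMMP}. A small
generic tilt of $\ba$ selects one of its ellipses, and the selected ellipse does not
depend on the direction of the tilt.

\begin{theorem}\label{T:ellipse}
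Let $J_1<J_2<J_3$ and $j\in\{1,3\}$. If $\ba$ is close enough to $\be_j$ and
$\Delta\ne0$, there is exactly one limit cycle. As $\ba\to\be_j$, it converges to
the ellipse
\[
 \bO\cdot\be_j=K,\qquad
 \sum_{i\ne j}J_i\,|J_j-J_i|\,(\bO\cdot\be_i)^2
 =\frac{4K^2J_j}{\sum_{i\ne j}|J_j-J_i|^{-1}} .
\]
\end{theorem}

\begin{proof}
We take $j=3$; the case $j=1$ is the same after the change $y\mapsto-y$. Define
$\mu>0$ by
\[
 \mu^2=\frac{J_3}\rho-1=\sum_{i=1,2}\frac{J_3-J_i}{J_i}\,a_i^2 .
\]
Then $y_3-r=J_3-\rho=\rho\mu^2\to0$. By Lemmas~\ref{L:unique} and~\ref{L:Hopf} there
is a unique cycle, within $O(\mu)$ of $P_3$ in the $xy$-plane. Since $|\bn|$ is of
the same order as $\mu$, \eqref{E:inverse} shows that $\bo$ stays bounded on these
cycles.

The equations \eqref{E:motion} depend continuously on $\ba$. In the time $\tau$, the
periods of the cycles tend to $2\pi\sqrt{J_1J_2}/\nu$, the period of the linear
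centre. So any sequence of the cycles with $\ba\to\be_3$ has a subsequence
converging to an orbit of the centre,
\[
 \sum_{i=1,2}J_i(J_3-J_i)(\bo\cdot\be_i)^2=C,\qquad C\ge0 .
\]
Now $y-y_3=\sum_{i=1,2}(J_i-J_3)a_i\,\bo\cdot\be_i$. This linear form has norm
$O(\mu)$, and its maximum on the limit orbit is $\mu\sqrt C$. Comparison with
Lemma~\ref{L:Hopf} gives $C=4J_3/\kappa$ for every subsequence.
\end{proof}

\subsection{Asymptotic behaviour of the solutions.}

\begin{theorem}\label{T:asymptotics}
Let $K\Delta<0$, so that $\Lambda>0$. Every real solution exists for all $t$. As
$t\to-\infty$, every solution other than the limit cycle tends to an equilibrium.
As $t\to+\infty$, a non-constant solution does one of the following:
\begin{enumerate}
\item it tends to the saddle along one of the two stable separatrices;
\item its limit set is the limit cycle or the homoclinic loop of
Theorem~\ref{T:cycle};
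\item it has the form $\bO(t)=c\,e^{\Lambda t}\,\ba\times\I\ba+O(1)$ with $c\ne0$.
\end{enumerate}
The last case occurs for a non-empty open set of initial conditions. For $K\Delta>0$
the same holds with the two directions of time exchanged.
\end{theorem}

\begin{proof}
We work on the Poincar\'e disc \cite[Chapter~5]{DLA}. The only equilibria on its
boundary are the two copies $P_\infty^\pm$ of $P_\infty$, at $x=\pm\infty$. The
system \eqref{E:infinity} has eigenvalues $0$ and $1$ at $P_\infty$. On a centre
manifold,
\[
 w=-kz^2+O(z^3),\qquad \frac{\rmd z}{\rmd\theta}=-pz^2+O(z^3).
\]
So $P_\infty$ is a saddle-node \cite[Chapter~2]{DLA}. Recall that $p>0$ and
$\rmd s=z\,\rmd\theta$. It follows that $P_\infty^-$ is a sink. At $P_\infty^+$ there
are two hyperbolic sectors, separated by a single incoming orbit. Both boundary arcs
run from $P_\infty^+$ to $P_\infty^-$.

Suppose that a limit set of a finite orbit meets the boundary and is not
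$\{P_\infty^+\}$. Then it contains $P_\infty^-$ or a boundary arc, and so it contains
the sink $P_\infty^-$ in either case. It must then be a forward limit set, equal to
$\{P_\infty^-\}$. Thus all backward orbits are bounded, and every unbounded forward
orbit tends to $P_\infty^+$ or $P_\infty^-$ along a centre manifold. On such an orbit
$y=O(1/x)$ and $x'=px+O(1)$. Hence the solution exists for all $s$, and
$x=c_0e^{ps}+O(1)$ with $c_0\ne0$. The $x$-axis is parallel to $\bn$, so this is
case (3). The basin of $P_\infty^-$ is open and non-empty.

By the Poincar\'e--Bendixson theorem, a bounded limit set is an equilibrium, the
periodic orbit or the homoclinic loop. The periodic orbit is attracting. The loop is
attracting on the side where its return map is defined, by the classical criterion
$T_2<0$ \cite{ALGM}; here $T_2=p(1-r/y_2)$. So neither is the backward limit set of
another orbit. Finally, the sources $P_1$ and $P_3$ are not forward limits of other
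orbits.
\end{proof}

\section{Branching of the solutions}

We now allow complex solutions and complex time, and we no longer exclude
$\Delta=0$. If $\ba$ is an eigenvector of $\I$, or if two principal moments
coincide, then all solutions are single-valued \cite{GMMP}. The next theorem covers
every other case.

\begin{theorem}\label{T:branch}
Suppose that $J_1<J_2<J_3$ and that $\ba$ is not an eigenvector of $\I$. Consider a
non-constant solution of \eqref{E:normal} that does not lie on the line $y=0$. Its
analytic continuation has a logarithmic branch point, and its orbit is not contained
in an algebraic curve.
\end{theorem}

The line $y=0$ is invariant exactly when $k=0$, that is, when $\Delta=0$ or
$\rho=J_2$. The solutions on it are entire. So this line is the only possible
invariant algebraic curve, and the limit cycle of Theorem~\ref{T:cycle} is never
algebraic.

\begin{proof}
By \eqref{E:Q}, the polynomial $Q$ has three distinct real roots. Let $\mathcal L$
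be the complex orbit of the solution.

\emph{Step 1. The conclusions hold if $\mathcal L$ accumulates at $(z,w)=(0,\iota)$,
where $\iota=\pm\mathrm i$.}
The eigenvalues of \eqref{E:infinity} at this point are $-1$ and $-2$, and the second
belongs to the line $z=0$. By the Poincar\'e--Dulac theorem \cite[\S5]{IY}, there are
local holomorphic coordinates in which
\[
 \frac{\rmd Z}{\rmd\theta}=-Z,\qquad\frac{\rmd W}{\rmd\theta}=-2W+cZ^2,\qquad
 z=Z\bigl(1+O(|Z|+|W|)\bigr).
\]
If $c=0$, then $W=0$ is an invariant curve $w=\iota+\alpha z+\beta z^2+\cdots$. Its
invariance means that $w+kz^2=(w-z\,\rmd w/\rmd z)H$. The terms of orders $z$ and
$z^2$ give
\[
 \alpha=q-\iota p,\qquad k+pq=\iota(b+p^2).
\]
The parameters are real, so $k=-pq$ and $b=-p^2$. Then $Q=(y-q)(y^2+p^2)$, which does
not have three distinct real roots. Hence $c\ne0$.

The orbit $\mathcal L$ thus contains a piece
\[
 Z=Z_0e^{-\theta},\qquad W=Z^2(c_0+c\theta),\qquad Z_0\ne0,
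\]
defined in any horizontal strip for $\operatorname{Re}\theta$ large enough.
Integrating $\rmd s=z\,\rmd\theta$ gives $s_0-s=Z(1+O(Z))$, with $s_0$ finite and
independent of the strip. So $\theta=\log Z_0-\log(s_0-s)+o(1)$ in sectors at $s_0$
of any opening. After $m$ turns along a small circle around $s_0$, the function
$W/Z^2$ has changed by $-2\pi\mathrm imc+o(1)$. Therefore $s_0$ is a branch point of
infinite order. Moreover, the number of points of $\mathcal L$ near the origin on
the fibre $Z=Z_1$ is unbounded as $Z_1\to0$. This cannot happen on an algebraic
curve.

The closure of $\mathcal L$ in $\CC P^2$ is a union of leaves and singular points.
If it contains a regular point of the line at infinity, it contains that whole line,
and Step~1 applies. It remains to exclude the possibility that the closure meets
this line at most at $P_\infty$. Assume that it does so.

\emph{Step 2. Under this assumption, $y$ tends to $0$ at infinity on $\mathcal L$.}
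Otherwise there are $\eta>0$ and points $(z_n,w_n)\to(0,0)$ of $\mathcal L$ with
$|w_n|\ge\eta|z_n|$. Choose $\delta>0$ so small that $|H|\le1/8$ and
$|kz^2|\le|w|/8$ in the region $\eta|z|\le|w|\le\delta$. For real increasing
$\theta$, the equations \eqref{E:infinity} give there
\[
 \frac{\rmd\log|w|}{\rmd\theta}\ge\frac34,\qquad
 \frac{\rmd\log|z|}{\rmd\theta}\le\frac18 .
\]
So the trajectory of $(z_n,w_n)$ stays in the region until $|w|=\delta$. At that
moment
\[
 |z|\le|z_n|\,(\delta/|w_n|)^{1/6}\le\eta^{-1}\delta^{1/6}|w_n|^{5/6}\to0 .
\]
Thus $\mathcal L$ accumulates at a point with $z=0$ and $|w|=\delta$, contrary to the
assumption.

\emph{Step 3. The assumption leads to a contradiction.}
By Step~2, $|y|$ attains a positive maximum on the closure of $\mathcal L$ in
$\CC^2$, at some point $P$. By the maximum principle, $y$ is constant on the orbit of
$P$. Then $x=-k/y$ is constant too. So $P$ is an equilibrium, and $y(P)$ is a
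non-zero root $y_j$ of $Q$.

Take solutions in $\mathcal L$ whose initial points tend to $P$. They are holomorphic
on discs $|s|<R$ with $R\to\infty$. On these discs $f=1-y/y_j$ has non-negative real
part. It is not constant, so $f(0)\ne0$. Carath\'eodory's inequality
$|f^{(m)}(0)|\le2\,m!\,R^{-m}\operatorname{Re}f(0)$ shows that $y'(0)$ and $y''(0)$
are $o(|y(0)-y_j|)$. By \eqref{E:second}, the same is true of $Q(y(0))$. This is
impossible, since $y_j$ is a simple root.
\end{proof}

\section{First integrals and invariant measures}

Let $F$ be a first integral that is holomorphic on a domain of $\CC^2$. Following
\cite{Casale,CheCom}, we call $F$ a \emph{Riccati first integral} if there is a
constant vector field $\partial$ such that $\partial F\not\equiv0$ and the Schwarzian
derivative
\[
 \{F\}=\frac{\partial^3F}{\partial F}
 -\frac32\Bigl(\frac{\partial^2F}{\partial F}\Bigr)^2
\]
is rational. This class contains the integrals that are quotients of two solutions
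of a second order linear equation in $\partial$ with rational coefficients. It
therefore covers integration by Airy, Bessel or hypergeometric functions.

\begin{theorem}\label{T:integrability}
For the system \eqref{E:reduced} the following are equivalent.
\begin{enumerate}
\item The vector $\ba$ is perpendicular to a principal axis of inertia.
\item There is a non-constant continuous first integral on $\R^2$.
\item There is a non-zero invariant measure on $\R^2$ with a locally integrable
density.
\item There is a Liouvillian first integral.
\item There is a Riccati first integral.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2), (3) and (4) is essentially the result of \cite{GMMP}, which we
recall in our variables. If $\ba$ is an eigenvector, the system is linear with zero
trace. It preserves area and has a quadratic integral. Otherwise $p=k=0$ in
\eqref{E:normal}, and $G=(x^2+(y-q)^2)/2$ satisfies $G'=bx$. For $b\ne0$, the
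function $ye^{-G/b}$ is an integral and $e^{-G/b}$ is an invariant density. For $b=0$
the function $G$ is an integral, and $q\ne0$ because the $J_i$ are not all equal. The
function equal to $1/|y|$ on $G<q^2/4$ and to zero elsewhere is then an invariant
density.

By Singer's theorem \cite{Singer}, (4) gives an integral $F$ with
$\rmd F=M\varpi$, where $\varpi$ is a polynomial one-form and $\rmd M/M$ is rational.
Then $\partial^2F/\partial F$ is rational, and (5) follows.

It remains to show that (2), (3) and (5) fail when $\Delta\ne0$. By
Theorem~\ref{T:asymptotics}, a continuous integral takes only the values that it has
at the three equilibria and on the limit cycle. Hence it is constant.

For (3) we use the familiar obstruction that attractors pose to invariant measures
(compare \cite{GOU}). The backward flow shrinks a small neighbourhood of a source to
a point. So a measure as in (3) vanishes on this neighbourhood, and hence on the
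whole backward basin of the source. By Theorem~\ref{T:asymptotics}, the backward
basins of $P_1$ and $P_3$ cover the plane except for finitely many orbits. Thus the
measure is zero.

For (5) we use the developing map of a transverse projective structure, as in
\cite{Scardua}. Let $X$ be the vector field \eqref{E:normal}, and suppose that
$S=\{F\}$ is rational. Near a regular point of $X$, choose a holomorphic integral $f$
with $\rmd f\ne0$, and put
\[
 R_f=\frac{S-\{f\}}{(\partial f)^2}.
\]
Let $\mathcal S\Phi$ denote the Schwarzian derivative of a function $\Phi$ of one
variable. The chain rule reads
\[
 \{\Phi\circ f\}=(\mathcal S\Phi)(f)\,(\partial f)^2+\{f\}.
\]
It shows that the property $XR_f=0$ does not depend on the choice of $f$, and that it
holds where $F$ is defined. By the identity theorem it holds near every regular
point. So $R_f$ is a meromorphic function of $f$, and its poles form pieces of
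orbits. These poles lie on the algebraic curve where $S$ has a pole or $X$ is
parallel to $\partial$. By Theorem~\ref{T:branch}, they lie on $y=0$.

Let $B\subset\CC^2$ be a small ball around the focus $P_3$. It misses $y=0$, since
$y_3\ne0$. Near each point of $B\setminus\{P_3\}$, the equation
$(\mathcal S\Phi)(f)=R_f$ has a locally injective solution $\Phi$ with values in
$\CC P^1$. The resulting integrals $\Phi\circ f$ are unique up to M\"obius
transformations. Since $B\setminus\{P_3\}$ is simply connected, they continue to a
holomorphic submersion $\tilde F\colon B\setminus\{P_3\}\to\CC P^1$ with
$X\tilde F=0$.

The eigenvalues $\vartheta,\bar\vartheta$ at $P_3$ have non-zero real and imaginary
parts, so their ratio is not real. By Poincar\'e's theorem \cite[\S5]{IY}, there are
coordinates on a bidisc in which $\xi_1'=\vartheta\xi_1$ and
$\xi_2'=\bar\vartheta\xi_2$. Along one of the two rays
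$s\in\pm\mathrm i\R_+/\vartheta$, the coordinate $\xi_1$ moves periodically on a
circle while $|\xi_2|$ decreases to zero. Hence
$\tilde F(\xi_1,\xi_2)=\tilde F(\xi_1,0)$ for $\xi_1\ne0$. The punctured axis
$\xi_2=0$ lies in a single orbit, so $\tilde F$ is constant. This contradicts the
fact that $\tilde F$ is a submersion.
\end{proof}

\end{document}
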